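\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{pf}{\paragraph{Proof.}}{\par\medskip}
\newcommand{\qed}{\ifhmode\unskip\nobreak\fi\quad\ensuremath\diamond\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\divi}{\operatorname{div}}

\title{On irregular surfaces with $\chi\geq 2$ and non-birational bicanonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Ciliberto and Mendes Lopes: a complex irregular surface of general type with $\chi\geq 2$ has either a birational bicanonical map or a pencil of curves of genus $2$. The argument treats all values of $p_g$, $q$ and $K^2$ together and uses no classification of the non-standard cases.
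\end{abstract}

\section{Introduction}

The bicanonical map $\phi$ of a complex surface $S$ of general type identifies conjugate points on the general curve of any pencil of curves of genus $2$. A surface with such a pencil is said to present the {\it standard case} for the non-birationality of $\phi$. Accounts of the work on the remaining, non-standard, cases can be found in \cite{ci} and \cite{bcp}.

For irregular surfaces this work began with Xiao Gang \cite{xiao}. Ciliberto, Francia and Mendes Lopes \cite{cfm} settled the range $p_g\geq 4$, and Catanese, Ciliberto and Mendes Lopes \cite{ccm} the case $p_g=3$. Finally Ciliberto and Mendes Lopes \cite{cm1} excluded $p_g=2$, $q=1$, by analysing the decompositions of the paracanonical curves and the involution which $\phi$ induces on them. Together these papers give the following statement, which is theorem 1.1 of \cite{cm1}:

\begin{thm}\label{mainthm}
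A complex surface of general type with $q\geq 1$ and $\chi\geq 2$ whose bicanonical map is not birational carries a pencil of curves of genus $2$.
\end{thm}

The purpose of this note is to prove the whole theorem directly. We use no result of \cite{cfm}, \cite{ccm} or \cite{cm1}, only the general facts listed in \S\ref{preliminar}. We never determine the degree of $\phi$, and there are no numerical cases to go through.

Let $T$ be a smooth model of the bicanonical image. If $T$ is regular, the movable parts of the linear systems contained in $|2K|$ fall into countably many linear equivalence classes. So, when such a system is twisted by $\Pic^0(S)$, it is the fixed part that has to move. In \S\ref{paracanonical} we apply this remark twice, first to find a pencil and then to show that its curves have genus $2$. If $T$ is irregular, we show in \S\ref{nonbirat} that the bicanonical map stays non-birational on \'etale covers of large degree, where Reider's theorem applies. The two cases are put together in \S\ref{theorem}.

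Several ideas come from earlier work. The fact that the paracanonical systems are composed with $\phi$ is lemma (2.2) of \cite{ccm}. The variation of their fixed and movable parts is studied in \cite{cm1} and, by means of the Fourier--Mukai transform, by Barja, Lahoz, Naranjo and Pareschi \cite{blnp}, Lahoz \cite{lahoz} and Zhang \cite{zhang}. The papers \cite{blnp} and \cite{zhang} are the closest to \S\ref{paracanonical}. They deduce $\chi=1$ from non-birationality in any dimension, but under hypotheses which include maximal Albanese dimension, and so leave out surfaces with $q=1$. Restricting an adjoint system to a movable canonical curve is a classical device for regular surfaces (see the introduction of the preprint version of \cite{borrelli}). The regularity of the quotient by a bicanonical involution is proved in various non-standard situations in \cite{xiao}, \cite{cm2}, \cite{borrelli} and \cite{rito}, and the splitting used in \S\ref{nonbirat} appears for double covers in \cite{cm2}, \S 6. Enlarging the invariants by an \'etale cover is a familiar method (see \cite{bombieri}, \cite{pardini}).

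\section{Some preliminary facts}\label{preliminar}

Varieties are complex and projective. Linear equivalence is denoted by $\equiv$, and a divisor class is called effective if it has a non-zero section. A {\it pencil of curves of genus $g$} is a dominant rational map to a curve whose general fibre is irreducible of geometric genus $g$. On a surface of general type one always has $g\geq 2$.

Let $S$ be a minimal surface of general type, with canonical divisor $K$. We quote five standard results.

\begin{itemize}
\item[(A)] If $p_g\geq 1$, then $|2K|$ has no base points (Francia \cite{francia}, Reider \cite{reider} and others; see \cite{ci} or \cite{bcp}, theorem 6). In particular $\phi(S)$ is then a surface.

\item[(B)] If $K^2\geq 10$ and $\phi$ is not birational, then $S$ has a pencil of curves of genus $2$ (Reider \cite{reider}).

\item[(C)] If $S$ is fibred over a curve of genus $b$, with connected fibres of genus $g$, then $K^2\geq 8(g-1)(b-1)$ (Arakelov; see Beauville's appendix to \cite{debarre}).

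\item[(D)] For every $\eta\in\Pic^0(S)$ one has $h^0(S,2K+\eta)=K^2+\chi$ (Riemann--Roch and Kawamata--Viehweg vanishing, $K+\eta$ being nef and big).

\item[(E)] If the Albanese image of $S$ is a surface, or if $q=1$, then on any smooth model $X$ of $S$ one has $h^1(X,K_X+\eta)=0$ for general $\eta\in\Pic^0(X)$. The first case is the generic vanishing theorem of Green and Lazarsfeld \cite{gl}. In the second, for general $\eta$ one has $h^2(X,K_X+\eta)=0$ and, by semicontinuity, $h^0(X,K_X+\eta)\leq p_g=\chi$, so the claim follows from Riemann--Roch.
\end{itemize}

Notice that if $K^2\geq 2$, a pencil of curves of genus $2$ on $S$ has no base points. Otherwise, resolving them and using adjunction, we would find that its general curve $F$ has $F^2\geq 1$ and $K\cdot F\leq 1$, against the index theorem. Since $K^2\geq 2p_g$ when $q\geq 1$ (see \cite{debarre}), the pencil in theorem \ref{mainthm} is automatically a fibration of the minimal model.

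For a smooth irreducible curve $C$, we denote by $C-C$ the closed subset of $\Pic^0(C)$ formed by the classes $x-y$ with $x,y\in C$. We will recognize curves of genus $2$ by means of the following lemma.

\begin{lem}\label{curve}
If $C-C$ contains a non-zero abelian subvariety of $\Pic^0(C)$, then $C$ has genus at most $2$.
\end{lem}

\begin{pf}
For $k=2,3$ the abelian subvariety has a point of order $k$, which we write as $x_k-y_k$. Then $x_k\neq y_k$ and $kx_k\equiv ky_k$, so there is a map $u_k:C\to\pp^1$ of degree exactly $k$. The degree of $(u_2,u_3):C\to\pp^1\times\pp^1$ onto its image divides both $2$ and $3$. Hence $C$ is birational to a curve of bidegree $(2,3)$, and such a curve has arithmetic genus $2$.\qed
\end{pf}

\section{Paracanonical curves when the bicanonical image is regular}\label{paracanonical}

This section is devoted to the proof of:

\begin{prop}\label{regular}
Let $S$ be a surface of general type with $\chi\geq 2$, such that $q=1$ or the Albanese image of $S$ is a surface. Assume that the bicanonical image of $S$ is birational to a smooth surface $T$ with $q(T)=0$. Then $S$ has a pencil of curves of genus $2$.
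\end{prop}

We keep these hypotheses throughout the section. Let $X$ be any smooth model of $S$ on which the bicanonical map induces a morphism $f:X\to T$. Every blow-up of $X$ is again such a model. Let
$$\Lambda_X\subset\Pic(X)$$
be the subgroup generated by $f^*\Pic(T)$ and by the finitely many irreducible curves contracted by $f$. As $q(T)=0$, the group $\Pic(T)$ embeds in $H^2(T,\mathbb Z)$. Thus $\Lambda_X$ {\it is countable}. We will combine this with the fact that $\Pic^0(X)$ is not a countable union of proper Zariski closed subsets.

\begin{lem}\label{movable}
If $L$ and $2K_X-L$ are both effective, then the class of the movable part of $|L|$ belongs to $\Lambda_X$.
\end{lem}

\begin{pf}
Take a basis $s_0,\dots,s_m$ of $H^0(X,L)$ and a non-zero section $t$ of $2K_X-L$. The function $s_i/s_0=s_it/s_0t$ is a ratio of bicanonical sections, so it equals $f^*u_i$ for some rational function $u_i$ on $T$.

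Let $D$ be the smallest divisor on $T$ such that all the divisors $D_i:=D+\divi(u_i)$ are effective. The $D_i$ have only finitely many common points, so the greatest common divisor $E$ of the $f^*D_i$ is contracted by $f$. The effective divisors
$$f^*D_i-E=f^*D-E+\divi(s_i/s_0)$$
have no common component. They are therefore the divisors $\divi(s_i)$ with the fixed part of $|L|$ removed, and their class is $f^*D-E\in\Lambda_X$.\qed
\end{pf}

We first apply this to the paracanonical systems $|K_X+\eta|$.

\begin{lem}\label{pencil}
After blowing up $X$ if necessary, there is a smooth irreducible curve $C\subset X$, which is a general curve of a pencil, such that:\par
\noindent (i) $K_X-C+\eta$ is effective for every $\eta\in\Pic^0(X)$;\par
\noindent (ii) the restriction map $r:\Pic^0(X)\to\Pic^0(C)$ is non-zero.
\end{lem}

\begin{pf}
For every $\eta\in\Pic^0(X)$ we have
\begin{equation}\label{two}
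h^0(X,K_X+\eta)\geq\chi\geq 2.
\end{equation}
For $\eta\neq 0$ this follows from Riemann--Roch, and for $\eta=0$ from $p_g=\chi+q-1$. By lemma \ref{movable} the movable part of $|K_X+\eta|$ has its class in $\Lambda_X$. So $\Pic^0(X)$ is covered by the countably many closed sets
$$V_M:=\{\eta\mid K_X-M+\eta\ \mbox{is effective}\},\qquad M\in\Lambda_X,\quad h^0(X,M)\geq 2.$$
Hence $V_M=\Pic^0(X)$ for one such $M$. This equality persists if we blow up $X$ and replace $M$ by the movable part of its pull-back, so we may assume that $|M|$ is base point free. By Bertini's theorems a general member of $|M|$ is smooth, and it is either irreducible or a union of general fibres of a fibration. In both cases each of its components is a general curve of a pencil, and satisfies (i).

The map $r$ is dual to $\Alb(C)\to\Alb(X)$. To obtain (ii) it is thus enough to find a component which is not contracted by the Albanese map $a$ of $X$. Suppose there is none. Then $a(X)$ is a curve, so $q=1$ by hypothesis, and $a:X\to B$ is a fibration over an elliptic curve. Moreover $M\equiv a^*\Delta$, with $\deg\Delta=h^0(X,M)\geq 2$. For every $\eta\in\Pic^0(X)=a^*\Pic^0(B)$ the system $|M+\eta|$ is then base point free, and
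$$2K_X-(M+\eta)=K_X+(K_X-M-\eta)$$
is effective. By lemma \ref{movable} all the classes $M+\eta$ lie in the countable group $\Lambda_X$, which is absurd.\qed
\end{pf}

A second application of lemma \ref{movable}, to the systems $|K_X+C+\eta|$, now gives the:\medskip

\noindent{\bf Proof of proposition \ref{regular}.}
Let $C$ and $r$ be as in lemma \ref{pencil}, and let $g\geq 2$ be the genus of $C$. Let $U$ be the set of the points $\eta\in\Pic^0(X)$ such that
$$h^1(X,K_X+\eta)=0,\qquad r(\eta)\neq 0,\qquad K_C+r(\eta)\not\equiv N_{|C}\ \mbox{ for all } N\in\Lambda_X.$$
The first condition removes a proper closed subset, by (E). The other two remove countably many cosets of the proper closed subgroup $\ker r$. Therefore $U$ is Zariski dense.

Fix $\eta\in U$ and set $\alpha:=r(\eta)$ and $L:=K_X+C+\eta$, so that $L_{|C}\equiv K_C+\alpha$. The class $L$ is effective by (\ref{two}), and $2K_X-L=K_X-C-\eta$ is effective by lemma \ref{pencil}, (i). Write $|L|=F+|N|$, where $F$ is the fixed part. Then $N\in\Lambda_X$ by lemma \ref{movable}, so $L_{|C}\not\equiv N_{|C}$. Hence $\calO_C(F)$ is non-trivial, and there is a point $x\in F\cap C$.

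All the sections of $L$ vanish at $x$. Since $h^1(X,L-C)=0$, the restriction $H^0(X,L)\to H^0(C,K_C+\alpha)$ is onto, so all the sections of $K_C+\alpha$ vanish at $x$ as well. As $\alpha\neq 0$, Riemann--Roch gives
$$g-1=h^0(C,K_C+\alpha)=h^0(C,K_C+\alpha-x)=g-2+h^0(C,x-\alpha).$$
Thus $x-\alpha\equiv y$ for some $y\in C$, that is, $\alpha\in C-C$.

We have shown that $r(U)\subset C-C$. Since $U$ is dense and $C-C$ is closed, $C-C$ contains the non-zero abelian variety $r(\Pic^0(X))$. By lemma \ref{curve}, $g=2$.\qed

\section{Non-birationality and the irregularity of the bicanonical image}\label{nonbirat}

We turn to the case in which the bicanonical image is irregular. Here no assumption on $\chi$ is needed.

\begin{prop}\label{irregular}
Let $S$ be a minimal surface of general type with $p_g\geq 1$ and non-birational bicanonical map $\phi$. Assume that $\phi(S)$ is birational to a smooth surface $T$ with $q(T)>0$. Then $S$ has a pencil of curves of genus $2$.
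\end{prop}

\begin{pf}
Let $\Sigma$ be the normalization of $\phi(S)$, and let $H$ be the pull-back to $\Sigma$ of the hyperplane bundle. By (A), $\phi$ induces a generically finite morphism $\pi:S\to\Sigma$ of degree $d\geq 2$, with
$$\pi^*H=\calO_S(2K),\qquad \pi^*H^0(\Sigma,H)=H^0(S,2K).$$

Set $A:=\Alb(T)$. The rational map $b:\Sigma\dashrightarrow A$ given by the Albanese map of $T$ is a morphism. Indeed $c:=b\circ\pi$ is a morphism, because $S$ is smooth. An irreducible curve contracted by $\pi$ has degree $0$ with respect to $K$, so it is rational and $c$ contracts it too. Therefore the image of $(\pi,c):S\to\Sigma\times A$, which is the graph of $b$, is finite and birational over the normal surface $\Sigma$, hence isomorphic to it.

As $\Sigma$ is normal, the trace gives a splitting $\pi_*\calO_S=\calO_\Sigma\oplus\calE$. By the projection formula and (D), for every $\beta\in\Pic^0(A)$ we have
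$$h^0(\Sigma,H\otimes b^*\beta)+h^0(\Sigma,\calE\otimes H\otimes b^*\beta)=h^0(S,2K+c^*\beta)=K^2+\chi.$$
The two terms on the left are upper semicontinuous in $\beta$ and their sum is constant, so each of them is constant. The second one vanishes for $\beta=0$. Consequently
\begin{equation}\label{descend}
H^0(S,2K+c^*\beta)=\pi^*H^0(\Sigma,H\otimes b^*\beta)\qquad\mbox{for every }\beta\in\Pic^0(A).
\end{equation}

The kernel of $c^*:\Pic^0(A)\to\Pic^0(S)$ is finite, since $\Alb(S)\to A$ is onto. So we can choose $\beta$ of prime order $n\geq 11$ such that $c^*\beta$ also has order $n$. Let $\Sigma'\to\Sigma$ and $S'\to S$ be the cyclic \'etale covers of degree $n$ defined by $b^*\beta$ and $c^*\beta$. Then $S'$ is a connected minimal surface of general type with $K_{S'}^2=nK^2\geq 11$, and $\pi$ lifts to a morphism $\pi':S'\to\Sigma'$ of degree $d$. By (\ref{descend}), every element of
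$$H^0(S',2K_{S'})=\bigoplus_{i=0}^{n-1}H^0(S,2K+i\,c^*\beta)$$
comes, via $\pi'$, from a section of the pull-back of $H$ to $\Sigma'$. Thus the bicanonical map of $S'$ factors through $\pi'$ and is not birational. By (B), $S'$ has a pencil of curves of genus $2$, and we saw in \S\ref{preliminar} that it is a fibration $S'\to B$.

This is the only genus $2$ fibration of $S'$. If $F_1$, $F_2$ were general fibres of two different ones, the index theorem would give
$$16=\bigl(K_{S'}\cdot(F_1+F_2)\bigr)^2\geq K_{S'}^2\,(F_1+F_2)^2=2K_{S'}^2\,(F_1\cdot F_2)\geq 22.$$
Hence the Galois group $G$ of $S'\to S$ preserves the fibration, and we get a morphism $S\to B/G$. Its general fibre is the image of a smooth curve of genus $2$, so it is irreducible of genus at most $2$. Since $S$ is of general type, the genus is $2$.\qed
\end{pf}

\section{The main theorem}\label{theorem}

It only remains to see that the two propositions cover all the cases.\medskip

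\noindent{\bf Proof of theorem \ref{mainthm}.}
The statement is birational, so we may take the surface $S$ to be minimal. By (B) we may also assume $K^2\leq 9$. If the Albanese image of $S$ is a curve of genus $q\geq 2$, then (C) forces the Albanese fibres to have genus $2$, and we are done. So suppose that $q=1$ or that the Albanese image is a surface.

We have $p_g=\chi+q-1\geq 2$, so by (A) the bicanonical image is birational to a smooth surface $T$. If $q(T)=0$ the required pencil is given by proposition \ref{regular}, and if $q(T)>0$ it is given by proposition \ref{irregular}.\qed

The essential use of $\chi\geq 2$ is in (\ref{two}), which makes the movable part of every paracanonical system non-zero. The hypothesis cannot be dropped, as the non-standard surfaces with $p_g=q=3$ in \cite{ccm} and with $p_g=q=2$ in \cite{cm2} show.

\end{document}
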